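\documentclass{elsarticle}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\begin{frontmatter}
\title{Vertex partitions of $(C_4,C_5)$-free planar graphs into two linear forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $(k_1,k_2)$-coloring of a graph splits its vertices into two sets that induce subgraphs of maximum degree at most $k_1$ and $k_2$.
We prove that the vertices of every planar graph with no cycle of length $4$ or $5$ can be split into two induced linear forests, and that the list version of this statement also holds.
This answers a question of Cho, Choi, and Park.
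It follows that all of these graphs are $(k_1,k_2)$-colorable if and only if $\min\{k_1,k_2\}\ge2$.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}
A \emph{$(k_1,k_2)$-coloring} of a graph splits its vertices into two sets that induce subgraphs of maximum degree at most $k_1$ and $k_2$.
It is an \emph{$(F_{k_1},F_{k_2})$-partition} if both subgraphs are forests.
A forest of maximum degree at most $2$ is a \emph{linear forest}.

Let $\mathcal C$ be the class of planar graphs that contain neither $C_4$ nor $C_5$ as a subgraph.
Steinberg conjectured that the graphs in $\mathcal C$ are $3$-colorable, which turned out to be false~\cite{CHKLS}.
Their partitions into two parts were investigated by Sittitrai and Nakprasit~\cite{SN}, who found, for every $k$, a graph in $\mathcal C$ with no $(1,k)$-coloring.
On the positive side, every graph in $\mathcal C$ is known to have
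\begin{itemize}
\item a $(4,4)$-coloring, a $(3,5)$-coloring, and a $(2,9)$-coloring~\cite{SN},
\item a $(2,6)$-coloring~\cite{LL},
\item an $(F_3,F_4)$-partition~\cite{CCP},
\item a $(3,3)$-coloring~\cite{LLL,LX}.
\end{itemize}
These results leave open the case of $(2,k)$-colorings for $2\le k\le5$.
For forests, Cho, Choi, and Park~\cite{CCP} asked whether there is any $k$ such that every graph in $\mathcal C$ has an $(F_2,F_k)$-partition; see also~\cite{Y}.
The general theorems on sparse graphs in~\cite{BK,GKKLP,Y} do not cover $\mathcal C$. For fixed $k_1$ and $k_2$, they need the maximum average degree to be bounded away from $4$, whereas $\mathcal C$ contains every finite subgraph of the $4$-regular tiling by triangles and hexagons that is the line graph of the hexagonal grid.

We settle all the remaining cases, for both kinds of partition.

\begin{theorem}\label{t_main}
Every graph in $\mathcal C$ has an $(F_2,F_2)$-partition.
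More generally, if each vertex is given a list of two colors, then the graph can be colored from these lists so that every color class induces a linear forest.
\end{theorem}

For comparison, three linear forests suffice for an arbitrary planar graph~\cite{G,P}, and two were known to suffice for the triangle-free graphs in $\mathcal C$, even with paths of bounded length~\cite{AUW}. Our proof gives no bound on the length of the paths.

Planarity is used only through a count of edges and triangles.
For a graph $G$ with $n$ vertices, $m$ edges, and $t$ triangles, let $\varphi(G)=6n-4m+3t$.

\begin{theorem}\label{t_forest}
Let $G$ be a graph in which no two triangles share an edge, and suppose that $\varphi(G[S])>0$ for every non-empty set $S\subseteq V(G)$.
Then $G$ has a spanning forest $F$ such that, in every proper coloring of $F$, each color class induces a linear forest in $G$.
\end{theorem}

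To complete the picture, we also determine the complexity of the cases where a coloring may fail to exist.

\begin{theorem}\label{t_np}
For every $k\ge1$, the $(1,k)$-colorability problem is NP-complete on $\mathcal C$.
\end{theorem}

The three theorems are proved in this order in Sections~\ref{sec:main}, \ref{sec:forest}, and~\ref{sec:np}.
For $k\ge1$, Montassier and Ochem~\cite{MO} showed that $(0,k)$-colorability is NP-complete on planar graphs of girth at least $6$, and these graphs belong to $\mathcal C$.
With the non-$(1,k)$-colorable graphs of~\cite{SN}, this yields a full classification.

\begin{corollary}
Let $0\le k_1\le k_2$. If $k_1\ge2$, then every graph in $\mathcal C$ has an $(F_{k_1},F_{k_2})$-partition.
If $k_1\le1$, then some graph in $\mathcal C$ has no $(k_1,k_2)$-coloring, and $(k_1,k_2)$-colorability is NP-complete on $\mathcal C$ unless $k_2=0$.
\end{corollary}

Our argument has a feature in common with the proof by Dross and Ochem~\cite{DO} that $(C_3,C_4,C_6)$-free planar graphs are $(0,6)$-colorable.
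They view the short faces that obstruct the discharging as the hyperedges of an auxiliary hypergraph, and they choose globally a vertex to sponsor each hyperedge.
Our treatment of triangles is similar. Here the sponsors are part of the statement proved by induction, and both the reductions and the discharging take place in the hypergraph.
We combine this with the potential method, as in the work of Borodin and Kostochka~\cite{BK}.
Vertex capacities and the contraction of a set of small potential were used by Kim, Kostochka, West, Wu, and Zhu~\cite{KKWWZ} to decompose sparse graphs into forests and a graph of bounded degree. Their decompositions are the closest earlier results to Theorem~\ref{t_forest}, whose new feature is the term $3t$.

\section{Proof of Theorem~\ref{t_main}}\label{sec:main}
We deduce the result from Theorem~\ref{t_forest}.

\begin{lemma}\label{l_euler}
Every non-empty graph $G$ in $\mathcal C$ satisfies $\varphi(G)>0$.
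\end{lemma}

\begin{proof}
Take a counterexample $G$ with as few vertices as possible, and let it have $n$ vertices, $m$ edges, and $t$ triangles.
It is connected, since $\varphi$ is additive over components.
It is neither $K_1$ nor $K_3$, since $\varphi(K_1)=6$ and $\varphi(K_3)=9$.
Deleting a vertex of degree $1$ decreases $\varphi$, so the minimum degree of $G$ is at least $2$.

Embed $G$ in the plane, with $f$ faces.
No facial walk uses an edge twice in a row, so a facial walk of length at most $5$ is a cycle.
Hence every face has length $3$ or length at least $6$.
As $G\ne K_3$, at most $t$ faces have length $3$.
Euler's formula now gives $2m\ge6f-3t=6(2-n+m)-3t$, that is, $\varphi(G)\ge12$, a contradiction.
\end{proof}

Let $G\in\mathcal C$. Two triangles with a common edge would contain a $C_4$, and every induced subgraph of $G$ is in $\mathcal C$.
By Lemma~\ref{l_euler}, Theorem~\ref{t_forest} applies and provides a spanning forest $F$.
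Root each component of $F$ and color it from the root outwards, giving each vertex a color of its list that differs from the color of its parent.
Every color class then induces a linear forest in $G$.
When all the lists are equal, this is an $(F_2,F_2)$-partition, and Theorem~\ref{t_main} follows.

\section{Proof of Theorem~\ref{t_forest}}\label{sec:forest}
We apply the discharging method to a more general statement about hypergraphs.

A \emph{system} $H$ consists of a finite non-empty set $V$ of vertices, a real number $p(v)\in(0,3]$ for each vertex $v$, and a finite family of subsets of $V$ called \emph{links}.
The same subset may occur several times.
Each link $K$ has one of four types, which determines its size and its \emph{weight} $w(K)$.
\begin{center}
\begin{tabular}{l|cccc}
type & rigid & light & heavy & triple\\ \hline
size & $2$ & $2$ & $2$ & $3$\\
weight & $1$ & $2$ & $5/2$ & $9/2$
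\end{tabular}
\end{center}
The \emph{edges} of a link are its pairs of vertices.
Edges of distinct links are regarded as distinct, so the edges of $H$ form a multigraph, in which two parallel edges make a cycle.
The \emph{degree} of a vertex is the number of links that contain it.
The \emph{capacity} of $v$ is $c(v)=\lceil p(v)\rceil-1\in\{0,1,2\}$.
A vertex $v$ is \emph{full} if $c(v)=0$, that is, if $p(v)\le1$.

For $S\subseteq V$, let $\tau(S)$ be the number of triples with exactly two vertices in $S$. The \emph{potential} of $S$ is
\[
\rho(S)=\sum_{v\in S}p(v)-\sum_{K\subseteq S}w(K)-2\tau(S),
\]
where the second sum is over links. The system is \emph{sparse} if the following conditions hold.
\begin{itemize}
\item[(S1)] Every non-empty set of vertices has positive potential.
\item[(S2)] Every heavy link contains a full vertex.
\item[(S3)] Every non-full vertex $v$ is in at most $2-c(v)$ rigid links.
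\item[(S4)] Any two non-full vertices are in at most one common link.
\end{itemize}
By (S1), a non-rigid link contains at most one full vertex.

A \emph{solution} of $H$ consists of a linear order $<$ on $V$, a set $F$ of edges that contains no cycle, and, for each link $K$, a set of vertices of $K$ called its \emph{sponsors}, subject to the following conditions.
\begin{itemize}
\item[(P1)] Every link that is not light has an edge in $F$.
\item[(P2)] Every link that is not rigid has a sponsor. Moreover, if an edge of a link $K$ is not in $F$, then both of its ends sponsor $K$.
\item[(P3)] Every vertex $v$ sponsors at most $c(v)$ links.
\item[(P4)] Every vertex has at most one exit.
\end{itemize}
Here a link $K$ is an \emph{exit} of $v$ if $K$ has an edge $uv\notin F$ with $u<v$, or if $K$ is heavy and $v$ sponsors $K$.

Informally, a sponsor of $K$ sets aside room for one neighbor of its own color, and (P4) prevents monochromatic cycles.
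A light link may be what remains of a triangle after one vertex is removed, which is why it needs a sponsor even when its edge is in $F$.
A heavy link is such a triangle seen from the removed vertex.

We will show that every sparse system has a solution.
Assume that this is false, and let $H$ be a sparse system without a solution whose vertex set $V$ is as small as possible. Clearly $|V|\ge2$.

For every non-empty set $S\subsetneq V$, we define two systems.
\begin{itemize}
\item The system $H[S]$ has vertex set $S$, with the same values of $p$. Its links are the links of $H$ contained in $S$, together with a light link $K\cap S$ for each triple $K$ with $|K\cap S|=2$.
\item The system $H/S$ is obtained by replacing $S$ with one new vertex $s$, where $p(s)=\min\{\rho(S),1\}$. The links contained in $S$ are deleted. Every other link $K$ that meets $S$ becomes $(K\setminus S)\cup\{s\}$. It keeps its type, except that a triple with two vertices in $S$ becomes heavy.
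\end{itemize}
Each subset of $S$ has the same potential in $H[S]$ as in $H$, and $H[S]$ inherits (S2)--(S4).
So $H[S]$ is sparse, and it has a solution by the minimality of $H$.

\begin{lemma}\label{l_glue}
For every non-empty set $S\subsetneq V$, the system $H/S$ has no solution.
\end{lemma}

\begin{proof}
Suppose otherwise, and take solutions of $H[S]$ and $H/S$, with edge sets $F_1$ and $F_2$.
The vertex $s$ is full, so it sponsors no link, and every edge incident with $s$ is in $F_2$.

We build a solution of $H$.
Put all of $S$ before $V\setminus S$, and order each of these sets as in its own solution.
A link contained in $S$ takes its edges in $F$ and its sponsors from the solution of $H[S]$.
A link with at most one vertex in $S$ takes them from the solution of $H/S$. Its sponsors and the ends of its edges outside $F$ all lie in $V\setminus S$.
In both cases, the link is an exit of the same vertices as before.

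Every remaining link is a triple $K=\{x,y,z\}$ with $x,y\in S$ and $z\notin S$.
It gives a light link $\{x,y\}$ in $H[S]$ and a heavy link $\{s,z\}$ in $H/S$.
The heavy link is sponsored by $z$, so it is an exit of $z$.
Name $x$ and $y$ so that $y$ sponsors the light link and, if $xy\notin F_1$, so that $y<x$. This is possible by (P2).
Put $xz$ in $F$, leave $yz$ out of $F$, and put $xy$ in $F$ if and only if it is in $F_1$.
Let the sponsors of $K$ be $z$ and the sponsors of the light link.
Then $K$ satisfies (P1) and (P2).
It is an exit of $z$, it is not an exit of $y$, and it is an exit of $x$ only if the light link was.

Thus no vertex sponsors more links or has more exits than before.
Finally, the edges of $F$ inside $S$ form $F_1$, and the other edges of $F$ become $F_2$ when $S$ is identified to a single vertex.
Hence $F$ has no cycle, and $H$ has a solution, a contradiction.
\end{proof}

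\begin{lemma}\label{l_gap}
If a set $S\subsetneq V$ contains a non-full vertex, then $\rho(S)>1$.
\end{lemma}

\begin{proof}
Suppose that $\rho(S)\le1$. Then $|S|\ge2$, so $H/S$ has fewer vertices than $H$, and $p(s)=\rho(S)$.
Let $\rho'$ be the potential in $H/S$. For $X\subseteq V\setminus S$, we have
\[
\rho'(X)=\rho(X)\qquad\text{and}\qquad\rho'(X\cup\{s\})=\rho(X\cup S).
\]
Indeed, a triple with two vertices in $S$ and one in $X$ is counted with weight $2$ in $p(s)$ and with weight $\frac52$ as a heavy link, for a total of $\frac92$. Every other link is counted in the same way on both sides.
So $H/S$ satisfies (S1). Since $s$ is full, it also satisfies (S2)--(S4).
By minimality it has a solution, which contradicts Lemma~\ref{l_glue}.
\end{proof}

\begin{lemma}\label{l_spare}
If $S\subsetneq V$ and $u\in S$ is not full, then $H[S]$ has a solution in which $u$ sponsors at most $c(u)-1$ links.
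\end{lemma}

\begin{proof}
Decrease $p(u)$ by $1$ in $H[S]$. This decreases $c(u)$ by $1$.
Condition (S1) still holds by Lemma~\ref{l_gap}, and (S2)--(S4) are preserved.
The resulting system has a solution by the minimality of $H$.
\end{proof}

\begin{lemma}\label{l_deg1}
No vertex has degree $0$. A vertex of degree $1$ is full, and its link is heavy or is a triple.
\end{lemma}

\begin{proof}
Let $v$ have degree at most $1$, and let $S=V\setminus\{v\}$.
The system $H/S$ has two vertices and at most one link.
It has a solution if there is no link or if the link is rigid.
It also has one if $v$ is not full: put the edge in $F$ and let $v$ sponsor the link.
So, by Lemma~\ref{l_glue}, $v$ is full and belongs to a non-rigid link.

Suppose that this link is a light link $\{u,v\}$. Then $u$ is not full.
Take the solution of $H[S]$ given by Lemma~\ref{l_spare} for $u$, place $v$ last, add $uv$ to $F$, and let $u$ sponsor the link.
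This creates no cycle and no exit, so it is a solution of $H$, a contradiction.
\end{proof}

A link is \emph{free} if it is light and contains no full vertex.

\begin{lemma}\label{l_deg2}
Let $v$ be a vertex of degree $2$ whose links are a free link $\{u,v\}$ and a link $K$. Then $K$ is not rigid.
If moreover $c(v)=2$, then $K$ is heavy or is a triple, and $K$ contains a full vertex.
\end{lemma}

\begin{proof}
Let $S=V\setminus\{v\}$. Note that $u$ and $v$ are not full.

Suppose first that $K=\{v,x\}$, where either $K$ is rigid, or $K$ is light and $c(v)=2$.
Take the solution of $H[S]$ given by Lemma~\ref{l_spare} for $u$, and place $v$ last.
Add $vx$ to $F$, and let $v$ sponsor $K$ if $K$ is light.
Leave $uv$ out of $F$, and let $u$ and $v$ sponsor $\{u,v\}$.
The capacities are respected, and the only new exit is the link $\{u,v\}$ for $v$.
This is a solution of $H$, a contradiction.

By (S2), it remains to exclude the case where $c(v)=2$ and $K=\{v,a,b\}$ is a triple with no full vertex.
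In $H[S]$, turn the light link $\{a,b\}$ coming from $K$ into a rigid link, and decrease both $p(a)$ and $p(b)$ by $1$.
The potential of a set decreases by exactly $1$ if the set meets $\{a,b\}$, and is unchanged otherwise.So (S1) holds by Lemma~\ref{l_gap}.
Each of $a$ and $b$ gains one rigid link and loses one unit of capacity, so (S3) holds. Conditions (S2) and (S4) are preserved.

The new system therefore has a solution, in which $ab\in F$.
Place $v$ last, add $uv$ to $F$, and let $v$ sponsor $\{u,v\}$.
Leave $va$ and $vb$ out of $F$, and let $v$, $a$, and $b$ sponsor $K$.
The original capacities are respected, and the only new exit is $K$ for $v$.
Again we obtain a solution of $H$, a contradiction.
\end{proof}

A vertex is \emph{weak} if it has capacity $2$ and degree $2$, and belongs to a free link.
Lemma~\ref{l_deg2} describes the second link of such a vertex.

\begin{lemma}\label{l_weak}
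If $z$ has degree $1$ and $K$ is its link, then some vertex of $K\setminus\{z\}$ is not weak.
\end{lemma}

\begin{proof}
By Lemma~\ref{l_deg1}, $z$ is full and $K$ is heavy or is a triple.
Suppose that all the vertices of $K\setminus\{z\}$ are weak.
Their free links do not contain $z$, and by (S4) none of these links joins two vertices of $K$.
So each of them has a vertex in $S=V\setminus K$.

Suppose that $K=\{z,a\}$ is heavy, and let $\{a,u\}$ be the free link of $a$.
Take a solution of $H[S]$, place $a$ and $z$ last, add $za$ and $au$ to $F$, and let $a$ sponsor both links.
The only new exit is $K$ for $a$.

Suppose now that $K=\{z,a,b\}$, and let $\{a,u\}$ and $\{b,x\}$ be the free links of $a$ and $b$. Possibly $u=x$.
Take the solution of $H[S]$ given by Lemma~\ref{l_spare} for $u$, and append $a$, $b$, $z$ to the order, in this order.
Add $az$, $zb$, and $bx$ to $F$. They form a path that meets $S$ only at $x$.
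Let $a$ and $u$ sponsor $\{a,u\}$, let $a$ and $b$ sponsor $K$, and let $b$ sponsor $\{b,x\}$.
The only new exits are $\{a,u\}$ for $a$ and $K$ for $b$.

In both cases $H$ has a solution, a contradiction.
\end{proof}

We now give each vertex $v$ the charge $p(v)$ and each link $K$ the charge $-w(K)$. The total charge is $\rho(V)>0$.
Each vertex sends charge to the links that contain it, according to the following rules.
\begin{enumerate}
\item A full vertex sends $1$ to its link if it has degree $1$. Otherwise, it sends $\frac12$ to each of its links.
\item A non-full vertex sends $\frac12$ to each of its rigid links and $1$ to each of its free links.
\item To each of its other links, a non-full vertex sends $2$ if it is weak, and $\frac32$ if it is not.
\end{enumerate}

\begin{lemma}\label{l_vertex}
The final charge of every vertex is at most $0$.
\end{lemma}

\begin{proof}
We check that each vertex $v$ sends at least $c(v)+1\ge p(v)$.
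\begin{itemize}
\item Suppose that $c(v)=0$. Since its degree is not $0$, the vertex $v$ sends at least $1$.
\item Suppose that $c(v)=1$. Its degree is at least $2$ by Lemma~\ref{l_deg1}, and it is in at most one rigid link by (S3).
If it is in at least two non-rigid links, then it sends at least $2$.
Otherwise it is in exactly two links, one of which is rigid. The other one is not free, by Lemma~\ref{l_deg2}, so $v$ sends $\frac12+\frac32=2$.
\item Suppose that $c(v)=2$. Its degree is at least $2$ by Lemma~\ref{l_deg1}, and it is in no rigid link by (S3).
If its degree is at least $3$, then it sends at least $3$.
If it is weak, then it sends $1+2=3$, by Lemma~\ref{l_deg2}.
Otherwise it has degree $2$ and no free link, and it sends $\frac32+\frac32=3$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{l_link}
The final charge of every link is at most $0$.
\end{lemma}

\begin{proof}
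We check that each link $K$ receives at most $w(K)$.
By Lemma~\ref{l_deg1}, rigid and light links contain no vertex of degree $1$.
\begin{itemize}
\item If $K$ is rigid, then it receives $\frac12+\frac12=1$.
\item If $K$ is free, then it receives $1+1=2$.
\item If $K$ is light and not free, then it has exactly one full vertex. Its other vertex is not weak, by Lemma~\ref{l_deg2}. So $K$ receives $\frac12+\frac32=2$.
\item If $K$ is a triple with no full vertex, then it has no weak vertex, by Lemma~\ref{l_deg2}. So it receives $3\cdot\frac32=\frac92$.
\item In the remaining case, $K$ is heavy or is a triple, and it has exactly one full vertex $z$. Let $r=|K|-1$, so that $w(K)=2r+\frac12$.
If $z$ has degree at least $2$, then $K$ receives at most $\frac12+2r$.
If $z$ has degree $1$, then by Lemma~\ref{l_weak}, $K$ receives at most $1+\frac32+2(r-1)=2r+\frac12$.\qedhere
\end{itemize}
\end{proof}

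Lemmas~\ref{l_vertex} and~\ref{l_link} contradict the fact that the total charge is positive. Hence every sparse system has a solution.

Finally, let $G$ be a non-empty graph as in Theorem~\ref{t_forest}.
Form a system on $V(G)$ with $p(v)=3$ for every $v$, with a triple for each triangle of $G$, and with a light link for each edge of $G$ that lies in no triangle.
Since the triangles are edge-disjoint, the edges of this system are exactly those of $G$, and (S4) holds. Conditions (S2) and (S3) are vacuous.
If $G[S]$ has $m$ edges and $t$ triangles, then
\[
\rho(S)=3|S|-2(m-3t)-\tfrac92t=\tfrac12\varphi(G[S]),
\]
so (S1) holds as well.

Take a solution, and consider any proper coloring of the spanning forest with edge set $F$.
A monochromatic edge of $G$ is not in $F$. By (P1), no triangle is monochromatic, so each link contains at most one monochromatic edge.
The monochromatic edges at a vertex $v$ therefore belong to distinct links, and $v$ sponsors all of these links by (P2).
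By (P3), there are at most two of them.
If there were a monochromatic cycle, then its last vertex in the order would have two exits, contrary to (P4).
So every color class induces a linear forest, and Theorem~\ref{t_forest} is proved.

\section{Proof of Theorem~\ref{t_np}}\label{sec:np}
The problem is clearly in NP. The reductions below follow the pattern of those in~\cite{DO,MO}.

Fix $k\ge1$. Consider two disjoint triangles $xaa'$ and $ybb'$ joined by the edge $ab$.
Let $B_{x,y}$ be the union of $2k+1$ copies of this graph that share only $x$ and $y$.
It is planar, with $x$ and $y$ on the outer face.
The distance between $x$ and $y$ is $3$, and every cycle of length at least $4$ passes through both of them. So $B_{x,y}\in\mathcal C$.
This graph has two properties.
\begin{itemize}
\item[(B1)] In a $(1,k)$-coloring, $x$ and $y$ cannot both be in the class of maximum degree $k$.
Otherwise, each of them has at most $k$ neighbors in that class. Then, in some copy, $a$, $a'$, $b$, and $b'$ are all in the other class, where $a$ has two neighbors.
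\item[(B2)] If $x$ and $y$ have distinct colors, then the coloring extends to a $(1,1)$-coloring of $B_{x,y}$ in which neither $x$ nor $y$ has a neighbor of its own color.
In every copy, give $a$ and $a'$ the color of $y$, and give $b$ and $b'$ the color of $x$.
\end{itemize}

Suppose first that $k\ge2$, and call the two colors $1$ and $k$.
Let $Z$ consist of a triangle $r_1r_2r_3$, a vertex $z$ called the \emph{root}, and the graphs $B_{z,r_1}$, $B_{z,r_2}$, and $B_{z,r_3}$. Then $Z\in\mathcal C$.
In a $(1,k)$-coloring of $Z$, some $r_i$ has color $k$, so $z$ has color $1$ by (B1).
Conversely, color $z$ with $1$ and all the $r_i$ with $k$. By (B2), this extends to a $(1,k)$-coloring of $Z$ in which $z$ has no neighbor of color $1$.
In particular, joining the roots of three copies of $Z$ by a triangle gives a graph in $\mathcal C$ with no $(1,k)$-coloring, which recovers the negative result of~\cite{SN}.

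Let $Y$ consist of a vertex $y$ adjacent to the roots of two copies of $Z$.
Then $y$ has color $k$ in every $(1,k)$-coloring of $Y$, and there is such a coloring in which $y$ has no neighbor of color $k$.

We reduce from $(0,1)$-colorability of planar graphs of girth at least $9$, which is NP-complete~\cite{EMOP}.
Given such a graph $G$, join each vertex of $G$ to the root of a new copy of $Z$ and to the vertices $y$ of $k-1$ new copies of $Y$.
All the joining edges are bridges, so the resulting graph $G'$ is in $\mathcal C$.
In a $(1,k)$-coloring of $G'$, each vertex of $G$ has one new neighbor of color $1$ and $k-1$ new neighbors of color $k$, so we get a $(0,1)$-coloring of $G$.
Conversely, every $(0,1)$-coloring of $G$ extends to a $(1,k)$-coloring of $G'$, using the colorings of $Z$ and $Y$ described above.

Suppose now that $k=1$. The two colors play the same role, so (B1) forces $x$ and $y$ to have distinct colors.
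We reduce from $(1,1)$-colorability of planar graphs, which is NP-complete; see~\cite{MO}.
Given a planar graph $G$, delete its edges. For each ordered pair $(u,v)$ of vertices that are adjacent in $G$, add two new vertices $v'$ and $v''$, the edge $uv'$, and the graphs $B_{v',v''}$ and $B_{v'',v}$.
The resulting graph $G'$ is planar. Each of its cycles lies in one copy of $B_{x,y}$ or has length at least $14$, so $G'\in\mathcal C$.
In a $(1,1)$-coloring of $G'$, the vertex $v'$ has the color of $v$, so the restriction to $V(G)$ is a $(1,1)$-coloring of $G$.
Conversely, a $(1,1)$-coloring of $G$ extends to $G'$: give $v'$ the color of $v$, give $v''$ the other color, and apply (B2).
This proves Theorem~\ref{t_np}.

\end{document}
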